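\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\st}[2]{\xrightarrow[#2]{#1}}
\newcommand{\spi}[1]{\underset{#1}{\rightsquigarrow}}

\title{A simpler proof of the genus formulas for $K_n-C_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun recently determined the orientable and nonorientable genus of $K_n-C_5$. This is the main step in his description of the $(h-1)$-critical graphs on a surface with Heawood number $h$. We give a simpler proof of both formulas, for all $n$. The nonorientable formula comes mainly from gluing three copies of one explicit bordered surface. The six orientable residues not covered by classical triangulations come from five three-line tables, all checked by the same rule.
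\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed surface of Euler genus $g\geq 2$, that is, of Euler characteristic $2-g$, and let
$$h=\left\lfloor \frac{7+\sqrt{1+24g}}{2}\right\rfloor$$
be its Heawood number. Graphs in $\Sigma$ are $h$-colorable, and the Map Color Theorem \cite{Ringel} says that $K_h$ embeds in $\Sigma$ unless $\Sigma$ is the Klein bottle. \v{S}krekovski \cite{Skrekovski} went one color lower. For $g\geq5$, $g\neq 6,9$, he showed that an $(h-1)$-critical graph in $\Sigma$ can only be $K_{h-1}$ or the join $K_{h-4}+C_5=K_{h+1}-C_5$. Sun decided when the second graph occurs by proving the next two formulas.

\begin{theorem}[Sun \cite{Sun}]\label{thm-or}
If $n\geq5$, then $K_n-C_5$ has orientable genus $\lceil (n^2-7n+2)/12\rceil$.
\end{theorem}

\begin{theorem}[Sun \cite{Sun}]\label{thm-non}
If $n\geq7$, then $K_n-C_5$ has nonorientable genus $\lceil (n^2-7n+2)/6\rceil$.
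\end{theorem}

So the second graph occurs exactly when $h^2-5h-4\leq 6g$. Sun also settles $g=6,9$ by a separate edge count, which we do not revisit.

The original proof of Theorem~\ref{thm-or} builds new current graphs for $n\equiv8,11\pmod{12}$. For $n\equiv1,6,9,10$ it extracts embeddings from earlier constructions, among them the crossing drawings of \cite{SunKainen}. The original proof of Theorem~\ref{thm-non} passes through minimum triangulations and uses about a dozen families of current graphs, together with many sporadic embeddings.

We replace all of these families. The six orientable residues are treated in Section~\ref{sec-or} by five short tables, using a rule set up in Section~\ref{sec-schemes}. Theorem~\ref{thm-non} is proved in Section~\ref{sec-non} from the triangles $a_ia_jb_{i+j}$ and $a_ia_jb_{i+j+1}$, together with a doubling step and the twisting of a handle. The only infinite families we quote are the classical orientable triangulations of $K_n$ and $K_n-K_2$, which Sun quotes as well. The nonorientable Map Color Theorem is not needed. For the single order $n=18$ we quote a result of Ellingham and Stephens, and for $n=11$ we reprint Sun's rotation system.

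Several ideas are borrowed. The plan of triangulating $K_n$ minus part of a $5$-cycle is Sun's, and so is the way flips and switches finish the orientable cases. The flips go back to Gross \cite{Gross}, and the switch to Ringel \cite{RingelMin} and to Jungerman and Ringel \cite{JR}. Our tables encode index~3 current graphs \cite[Chapter~9]{Ringel}, in a notation close to the transition graphs of Ellingham, Stephens and Zha \cite{ESZ}. The threefold gluing imitates Bose's construction of triple systems \cite{Bose}, which Grannell, Griggs and \v{S}ir\'a\v{n} \cite{GGS} used to triangulate complete graphs. The doubling step is a form of Ringel's induction \cite[\S10.2]{Ringel}, carried out with Bouchet's diamond sum \cite{Bouchet}. Recently, Metzger and Ulrigg \cite{MU} adapted Sun's argument to the different graph $K_n-C_n$.

\section{Background}

We write $K_n-H$ for $K_n$ with the edges of $H$ removed, $P_t$ for a path with $t$ edges, and $\overline{K_m}$ for the edgeless graph on $m$ vertices. The graphs $P_3$, $P_4$ and $K_2\cup P_2$ are all subgraphs of $C_5$.

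\begin{proposition}\label{prop-euler}
The formulas in Theorems~\ref{thm-or} and~\ref{thm-non} are lower bounds. Let $H\subseteq C_5$ have $t$ edges. An orientable triangular embedding of $K_n-H$ proves Theorem~\ref{thm-or} for $n$. If $t\geq3$, a nonorientable one proves Theorem~\ref{thm-non} for $n$.
\end{proposition}
\begin{proof}
Euler's formula gives $|E|\leq 3|V|-6+3g$, with equality for triangular embeddings. For $K_n-C_5$ this reads $g\geq(n^2-7n+2)/6$. A triangular embedding of $K_n-H$ contains $K_n-C_5$ and has $g=(n^2-7n+2)/6+(5-t)/3$. The last term is less than $2$, and it is less than $1$ if $t\geq3$.
\end{proof}

We use two published results.

\begin{theorem}[see Ringel \cite{Ringel} and Jungerman \cite{Jungerman}]\label{thm-classical}
Let $n\geq5$. There is an orientable triangular embedding of $K_n$ if $n\equiv0,3,4,7\pmod{12}$, and of $K_n-K_2$ if $n\equiv2,5\pmod{12}$.
\end{theorem}

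\begin{theorem}[Ellingham and Stephens \cite{ESor}]\label{thm-es}
The orientable genus of $K_{10}+\overline{K_9}$ is $14$.
\end{theorem}

We specify a triangular embedding by its faces. The \emph{link} of a vertex $v$ is the graph with an edge $ab$ for each triangle $vab$. If every link is a single cycle, the triangles glue to a closed surface. This surface is orientable if the triangles can be oriented so that each \emph{arc} (directed edge) is used once. To \emph{cone} a cycle is to add a new vertex and the triangles joining it to the edges of the cycle.

Four operations will be needed. First, if $abc$ and $abd$ are faces and $cd$ is not an edge, the \emph{flip} $ab\to cd$ replaces these faces by $acd$ and $bcd$.

\begin{construction}[switch]\label{con-switch}
Let $a,b,c,d$ be distinct vertices, and let $pab$, $abc$, $bcd$, $cdq$ be faces with $p,q\notin\{a,b,c,d\}$. Remove these faces and the edges of the path $a,b,c,d$. Identify $p$ with $q$, and add the faces $pac$ and $pbd$.
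\end{construction}

The links of $a,b,c,d$ are only shortened. At $p=q$, the link edges $ab,cd$ are replaced by $ac,bd$. Suppose that the surface is oriented and that $p\neq q$ are nonadjacent with disjoint neighborhoods. Then their two links merge into one cycle. The faces $(p,a,b)$, $(b,a,c)$, $(b,c,d)$, $(d,c,q)$ are replaced by $(p,a,c)$, $(d,b,p)$, which use the surviving arcs. So the result is again an orientable triangular embedding.

\begin{lemma}[doubling]\label{lem-double}
Let $m\geq5$. If $K_{m+1}+\overline{K_m}$ embeds in $\Sigma$ and $K_{m+1}-C_5$ embeds in $\Sigma'$, then $K_{2m}-C_5$ embeds in the connected sum of $\Sigma$ and $\Sigma'$.
\end{lemma}
\begin{proof}
In the first graph, take a vertex $u$ of the clique and delete its edges to the rest of the clique. In the second, take a vertex $v$ off the $5$-cycle. Both now have degree $m$. Remove small disks around $u$ and $v$, and glue the two boundary circles so that the edge ends match. Contracting the $m$ edges so formed gives $K_m+(K_m-C_5)$.
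\end{proof}

\begin{lemma}[twisting]\label{lem-twist}
Let a $3$-connected graph $G$ be embedded in an orientable surface, with a face bounded by a $4$-cycle $abcd$ such that $ac$ is an edge. Then $G$ embeds in the nonorientable surface of the same Euler genus.
\end{lemma}
\begin{proof}
Draw a simple closed curve from $a$ to $c$ through the face and back alongside the edge $ac$. It meets $G$ only at $a$ and $c$. A path from $b$ to $d$ in $G-\{a,c\}$, closed up through the face, crosses the curve once, so the curve is nonseparating. Cut along it, and reglue by a reflection fixing $a$ and $c$. This preserves $G$ and the Euler characteristic, and it makes the surface nonorientable.
\end{proof}

\section{Tracks and schemes}\label{sec-schemes}

Take three \emph{levels} $X=\{x_i\}$, $Y=\{y_i\}$, $Z=\{z_i\}$, indexed by $\Z_m$. Let $AB$ be one of $XY$, $YZ$, $ZX$. The edge $a_ib_{i+p}$ has \emph{label} $p$, and the arc $a_i\to a_{i+d}$ inside a level has \emph{difference} $d$.

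A \emph{track} $AB$ is a partition of the labels into directed paths and cycles, where a path may be a single label. Its arcs $p\to q$ are \emph{steps}, of \emph{length} $d=q-p$. Each step has an \emph{owner}, and it contributes the following oriented triangles for all $i\in\Z_m$:
$$\begin{array}{ll}
\text{owner } A: & (a_i,b_{i+p},a_{i-d}),\\
\text{owner } B: & (a_i,b_{i+p},b_{i+q}),\\
\text{owner } w: & (a_i,b_{i+p},w_1)\ \text{ and }\ (b_{i+q},a_i,w_1).
\end{array}$$
In every case the step uses the arcs $A\to B$ of label $p$ and the arcs $B\to A$ of label $q$. If its owner is a level, it also uses the arcs of difference $d$ in that level. A step owned by $X$ may be \emph{starred}. It then also contributes the triangles $(x_i,x_{i-d},w_0)$, which use the difference $-d$. Here $w_0$ and $w_1$ are new vertices. There is at most one starred step and at most one step owned by $w$, and their lengths are units of $\Z_m$. Hence the link of $w_0$ is a cycle on $X$, and the link of $w_1$ is a cycle on $A\cup B$.

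A \emph{scheme} consists of three tracks $XY$, $YZ$, $ZX$ with the same number of paths. The first labels of the paths are grouped into \emph{start triples}, with one label from each track. The last labels are grouped likewise into \emph{end triples}. The \emph{excess} $e$ of a triple is the sum of its labels. The arcs $X\to Y\to Z\to X$ with the labels of an end triple are not yet used, and they form $\gcd(e,m)$ directed cycles. The same holds for a start triple, with the arcs reversed. If $e=0$, the cycles are triangles and we take them as faces. Otherwise we cone each of them.

Each scheme comes with a constant $\delta$, to be subtracted from all printed labels of the track $ZX$. Its only effect on what follows is to lower each excess by $\delta$. Two of our schemes also have an orbit of extra triangles inside $X$.

\subsection*{Spirals}

Almost all steps lie in copies of one zigzag path $P$. For even $m=2r$, write $i'=i+r$, and note that $(-i)'=-(i')$. Call a nonzero length \emph{free} if it occurs neither in $P$ nor in its reverse.

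\begin{itemize}
\item For $m=4s$, let $P=(s,s+1,s-1,\dots,2s-1,1)$. It occupies the interval $[1,2s-1]$. The free lengths are $\pm1'$ and $0'$.
\item For $m=4s+2$, let $P=(s,s+2,s-1,s+3,\dots,2s,1)$. Here $2s=-1'$ and $s+1=-s'$. The paths $P$, $P+r$ occupy all labels but $0,0',-s,-s'$. The paths $P+r$, $-P+r$ occupy all labels but $0,0',s,-s$. The free lengths are $\pm1$, $\pm1'$ and $0'$.
\item For $m=4t+3$ or $4t+5$ with $t\geq1$, let $P=(4,-4,8,-8,\dots,4t,-4t)$. Listing $\Z_m$ in increments of $4$ shows the following. If $m=4t+3$, then $P$ ends at $3$, the paths $P+1$, $P-1$ occupy all labels but $-1,0,1$, and the free lengths are $\pm2,\pm4$. If $m=4t+5$, then $P$ ends at $5$, the paths $P$, $P+2$ occupy all labels but $-1,0,1,2,3$, and the free lengths are $\pm2,\pm4,\pm6$.
\end{itemize}

For even $m$ the path $P$ has $2s-2$ steps, and it is the single label $1$ when $s=1$. For odd $m$ it has $2t-1$ steps. A \emph{spiral} $u\rightsquigarrow v$ is a translate of $P$ or $-P$, in either direction, that runs from $u$ to $v$. All its steps have the same owner. The only spirals coming from $-P$ are the two with ends $-s'$ and $-1'$ in Lemma~\ref{lem-8}.

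Our schemes satisfy two conditions that can be read directly from the tables.
\begin{itemize}
\item[(S1)] Each level owns one spiral in each of its two tracks, and one of these is a translate of the reverse of the other.
\item[(S2)] The remaining triangles use each free length exactly once as a difference in each level.
\end{itemize}
Together they imply that every arc between two vertices of $X\cup Y\cup Z$ is used exactly once.

\subsection*{Tracing the links}

Fix a level $A$ with tracks $AB$ and $CA$, and name each neighbor of $a_0$ in $B\cup C$ by the label of its edge to $a_0$. Walk forward along $AB$ and backward along $CA$, changing tracks at the start and end triples. This divides the two tracks into closed \emph{loops}.

By the definition of the triangles, the oriented link of $a_0$ follows these loops, passing through a new vertex where there is one, except at steps owned by $A$. From the entrance of such a step, of length $d$, the link goes to $a_{-d}$. From $a_d$ it goes to the exit of that step. So the link \emph{jumps} from the entrance of the step of length $d$ to the exit of the step of length $-d$. Steps of length $m/2$ cause no jump. Neither do starred steps, where the link passes through $a_{-d},w_0,a_d$.

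By (S1), the loops run through the two spirals of $A$ in parallel, and the link changes from one spiral to the other at every step. The passes from the two entrances together cover both spirals. Thus, for even $m$, the spirals cause no net jump. For odd $m$, they act as a single pair of steps, which we call $S$.

Record each loop as a cyclic \emph{word} listing its jumping steps, each named by its length up to sign or by $S$. We arrive at the following test.
\begin{itemize}
\item[(S3)] Start in a gap between letters and move right. On meeting a letter, continue from the gap after its other occurrence. For each level, this walk visits every gap of every word.
\end{itemize}
An empty word has one gap. If extra triangles are present, they prescribe some of the jumps in $X$, and we state these explicitly.

Condition (S3) says that the links of $x_0,y_0,z_0$ are single cycles. Adding $1$ to all indices preserves the construction, so we have proved:

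\begin{lemma}\label{lem-scheme}
A scheme satisfying (S1)--(S3) yields an orientable triangular embedding of a graph that is complete on $X\cup Y\cup Z$ and whose new vertices are pairwise nonadjacent.
\end{lemma}

\section{Orientable constructions}\label{sec-or}

In the tables, lengths are printed above the arrows and owners below. Cycles are in parentheses, and semicolons separate the components of a track. Each table is followed by its words, for which (S3) takes at most eight moves per level.

\begin{lemma}\label{lem-11011}
Let $s\geq1$. There are orientable triangular embeddings of $K_{12s+1}-P_3$, $K_{12s+10}-P_3$ and $K_{12s+11}-P_4$.
\end{lemma}
\begin{proof}
For $n=12s+1$, take $m=4s$, $\delta=0'$, and
$$\begin{array}{ll}
XY: & 0'\st{1'}{X^*}1\spi{Y}s\st{0'}{Y}s'\spi{X}1'\st{-1'}{Y}0\\[10pt]
YZ: & 0\st{-1}{w}{-1};\quad \Bigl(s\spi{Y}1\st{-1'}{Z}0'\spi{Z}(s-1)'\st{1'}{Y}s\Bigr)\\[10pt]
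ZX: & 0\st{0'}{Z}0'\st{1'}{Z}1\spi{X}s\st{0'}{X}s'\spi{Z}1'.
\end{array}$$
Both triples have excess $0$. The words are
$$X:\ (\ ),\qquad Y:\ (1')(1'),\qquad Z:\ (1')(1').$$

For $n=12s+10$ put $\epsilon=1$, and for $n=12s+11$ put $\epsilon=-1$. Take $m=4s+3$, $\delta=\epsilon$, and
$$\begin{array}{ll}
XY: & {-1}\st{2}{X^*}1\st{4}{X}5\spi{X}4\st{-4}{Y}0\st{2}{Y}2\spi{Y}3\\[10pt]
YZ: & \epsilon\st{-2\epsilon}{w}{-\epsilon};\quad \Bigl(3\spi{Y}2\st{-2}{Y}0\st{4}{Y}4\spi{Z}5\st{-2}{Z}3\Bigr)\\[10pt]
ZX: & 1\st{4}{Z}5\spi{Z}4\st{-4}{Z}0\st{2}{Z}2\spi{X}3\st{-4}{X}{-1}.
\end{array}$$
The start triple has excess $0$, and the end triple has excess $2-2\epsilon$. The words are
$$X:\ (4\,S\,4\,S),\qquad Y:\ (S\,2\,4)(S\,2\,4),\qquad Z:\ (4\,S\,4\,2)(2\,S).$$

In all three cases, apply Lemma~\ref{lem-scheme} and let $xyz$ be a face given by the start triple. Its edge $xy$ lies on a face $\tilde xxy$ of the starred step, and $\tilde xx$ lies on a face with $w_0$. Its edge $yz$ lies on a face with $w_1$. The switch along $\tilde x,x,y,z$ merges $w_0$ and $w_1$ into a vertex $w$ adjacent to all of $X\cup Y\cup Z$. For $n=12s+1$ and $n=12s+10$, we now have $K_n-P_3$.

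For $n=12s+11$, the end triple has excess $4$ and gives one more vertex $u$. The edge $\tilde yz$ of label $-\epsilon$ lies between a face containing $u$ and a face containing $w$. After the flip $\tilde yz\to uw$, the missing edges form the path $\tilde x,x,y,z,\tilde y$.
\end{proof}

\begin{remark}
As an example, for $n=13$ the link of $y_0$ before the switch is
$$z_0,\ w_1,\ z_3,\ x_0,\ y_3,\ z_1,\ z_2,\ y_1,\ x_1,\ y_2,\ x_3,\ x_2.$$
The two jumps pass through $y_3$ and $y_1$.
\end{remark}

\begin{lemma}\label{lem-8}
For $s\geq1$, there is an orientable triangular embedding of $K_{12s+8}-P_4$.
\end{lemma}
\begin{proof}
Take $m=2r=4s+2$, $\delta=-2$, and
$$\begin{array}{ll}
XY: & 0'\st{0'}{X}0\st{1'}{X}1'\spi{Y}s'\st{1}{Y}{-s}\st{0'}{Y}{-s'}\st{-1}{X}s\spi{X}1\\[10pt]
YZ: & 0;\quad \Bigl(s\st{1'}{Y}{-s}\st{-1'}{Z}s\Bigr);\quad
\Bigl(s'\spi{Y}1'\st{-1}{Y}0'\st{-1}{Z}{-1'}\spi{Z}{-s'}\st{-1'}{Y}s'\Bigr)\\[10pt]
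ZX: & 0'\st{0'}{Z}0\st{1'}{Z}1'\spi{X}s'\st{1}{X}{-s}\st{-1'}{X}s\st{1}{Z}{-s'}\spi{Z}{-1'}.
\end{array}$$
The words are
$$X:\ (1'\,1\,1'\,1),\qquad Y:\ (1)(1')(1\,1'),\qquad Z:\ (1'\,1)(1')(1).$$
The end triple has excess $r+2$, a unit because $r$ is odd, so it gives one vertex $u$. The start triple has excess $2$. It gives two vertices $v_0,v_1$ whose neighborhoods partition $X\cup Y\cup Z$, where $v_j$ is adjacent to the $x_i$ with $i\equiv j\pmod 2$.

The first step of $XY$ gives the faces $y_rx_0x_r$ and $x_0x_ry_0$. The edges $x_0y_r$ and $x_ry_0$ have the start label $0'$, so they lie on faces with $v_0$ and $v_1$, respectively. The switch along $y_r,x_0,x_r,y_0$ merges $v_0$ and $v_1$ into a vertex $v$. The label $0$ is both first and last in its path in $YZ$, so we may flip $y_0z_0\to uv$. The missing edges then form the path $y_r,x_0,x_r,y_0,z_0$.
\end{proof}

\begin{lemma}\label{lem-69}
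For $n=12s+9$, $s\geq1$, and for $n=12s+6$, $s\geq2$, there is an orientable triangular embedding of $K_n-(K_2\cup P_2)$.
\end{lemma}
\begin{proof}
For $n=12s+9$, take $m=2r=4s+2$, $\delta=1-s$, the extra triangles $(x_i,x_{i-1},x_{i+r})$, which use the differences $-1,1',0'$, and
$$\begin{array}{ll}
XY: & {-s};\quad {-s'}\st{-1'}{Y}s'\spi{Y}1'\st{-1}{Y}0'\st{0'}{Y}0\st{1}{X}1\spi{X}s\\[10pt]
YZ: & {-s'}\st{-1'}{Z}s'\spi{Z}1'\st{-1}{Z}0';\quad 0\st{1}{Y}1\spi{Y}s\st{1'}{Y}{-s}\\[10pt]
ZX: & 0';\quad s'\spi{X}1'\st{-1'}{X}0\st{1}{Z}1\spi{Z}s\st{1'}{Z}{-s}\st{0'}{Z}{-s'}.
\end{array}$$
The start triples are $(-s',0,0')$ and $(-s,-s',s')$, both of excess $-1$. The end triples are $(s,0',0')$ and $(-s,-s,-s')$, of excess $r-2$ and $0$. The extra triangles put the paths $x_{-1},x_r,x_{-1'}$ and $x_{1'},x_1$ into the link of $x_0$. So in $X$ the jumps are $1\mapsto1'\mapsto1$. The words are
$$X:\ (1)(1'),\qquad Y:\ (1\,1'\,1\,1'),\qquad Z:\ (1\,1'\,1\,1').$$

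For $n=12s+6$, take $m=4s+1$, $\delta=1$, the extra triangles $(x_i,x_{i+2},x_{i+6})$, which use the differences $2,4,-6$, and
$$\begin{array}{ll}
XY: & 0;\quad 3\st{-2}{X}1\st{6}{X}7\spi{X}6\st{-4}{X}2\st{2}{Y}4\spi{Y}5\st{-6}{Y}{-1}\\[10pt]
YZ: & 0;\quad 4\spi{Z}5\st{-6}{Z}{-1}\st{4}{Y}3\st{-2}{Y}1\st{6}{Y}7\spi{Y}6\st{-4}{Y}2\\[10pt]
ZX: & 0;\quad {-1}\st{4}{Z}3\st{-2}{Z}1\st{6}{Z}7\spi{Z}6\st{-4}{Z}2\st{2}{Z}4\spi{X}5.
\end{array}$$
The start triples are $(0,4,-1)$ and $(3,0,0)$, both of excess $2$. The end triples are $(0,0,5)$ and $(-1,2,0)$, of excess $4$ and $0$. The extra triangles put the arcs $x_2\to x_6$, $x_{-6}\to x_{-4}$ and $x_4\to x_{-2}$ into the link of $x_0$. So in $X$ the jumps are $2\mapsto6\mapsto4\mapsto2$, besides the usual one for $S$. The words are
$$X:\ (2\,6\,S\,4)(S),\qquad Y:\ (4\,2\,6\,S\,4\,6\,S\,2),\qquad Z:\ (4\,2\,6\,S\,4\,2\,6\,S).$$

In both cases, three excesses are units and the fourth is $0$. Lemma~\ref{lem-scheme} therefore gives a triangular embedding of $K_n-K_3$. The first start triple and the first end triple share a one-label path, namely $0'$ in $ZX$ in the first case and $0$ in $XY$ in the second. Flipping any edge with that label joins two of the three new vertices. The edges still missing form $K_2\cup P_2$.
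\end{proof}

\begin{proposition}\label{prop-small}
Theorem~\ref{thm-or} holds for $n=6,8,9,10,11,18$.
\end{proposition}
\begin{proof}
The required genera are $0,1,2,3,4,17$. The graph $K_6-C_5$ is a wheel, hence planar. Consider the two rotation systems below.
$$\begin{array}{rl}
a. & b\ 2\ 3\ 4\ c\ 1\ 5\\
b. & 1\ 2\ a\ 5\ 4\ 3\ c\\
c. & b\ 3\ 2\ 1\ a\ 4\ 5\\
1. & 2\ b\ 5\ a\ c\\
2. & b\ 1\ c\ 3\ a\\
3. & b\ 4\ a\ 2\ c\\
4. & b\ 5\ c\ a\ 3\\
5. & b\ a\ 1\ c\ 4
\end{array}
\qquad\qquad
\begin{array}{rl}
0. & 2\ 5\ 4\ 10\ 9\ 3\ 6\ 8\ 7\\
1. & 3\ 9\ 8\ 5\ 10\ 4\ 6\ 7\\
2. & 0\ 7\ 10\ 8\ 6\ 4\ 9\ 5\\
3. & 0\ 9\ 1\ 7\ 5\ 8\ 10\ 6\\
4. & 0\ 5\ 7\ 8\ 9\ 2\ 6\ 1\ 10\\
5. & 0\ 2\ 9\ 6\ 10\ 1\ 8\ 3\ 7\ 4\\
6. & 0\ 3\ 10\ 5\ 9\ 7\ 1\ 4\ 2\ 8\\
7. & 0\ 8\ 4\ 5\ 3\ 1\ 6\ 9\ 10\ 2\\
8. & 0\ 6\ 2\ 10\ 3\ 5\ 1\ 9\ 4\ 7\\
9. & 0\ 10\ 7\ 6\ 5\ 2\ 4\ 8\ 1\ 3\\
10. & 0\ 4\ 1\ 5\ 6\ 3\ 8\ 2\ 7\ 9
\end{array}$$
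The right one is Sun's \cite{Sun}. It is triangular and misses the path $0,1,2,3,4$, which settles $n=11$. The left one has $14$ triangles and the quadrilateral $1\,b\,c\,5$. So it embeds $K_8-C_5$ in the torus, as was first done by Duke and Haggard \cite{DH}.

In the left system, change the rotation at $b$ to $1\ 2\ 3\ c\ a\ 5\ 4$. Three faces merge into the face $1\,b\,4\,3\,b\,2\,a\,b\,c\,5$, so the genus becomes $2$. This face meets all eight vertices, and a ninth vertex placed in it gives $K_9-C_5$.

For $n=10$, take the triangles $(i,i+1,i+3)$, $(i+1,i,u)$, $(i+2,i,v)$ and $(i+4,i,w)$ for $i\in\Z_7$. The link of $0$ is $1,3,w,4,5,v,2,6,u$, so they triangulate $K_{10}-K_3$. Following Gross (see \cite{SunKainen}), delete the edges $01,13,30$ and draw the triangle $uvw$ in the resulting hexagon $0\,u\,1\,v\,3\,w$. After the flip $w4\to01$, the missing edges $13,30,w4$ form $K_2\cup P_2$.

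Finally, Lemma~\ref{lem-double} with $m=9$, Theorem~\ref{thm-es} and the case $n=10$ embed $K_{18}-C_5$ in genus $14+3=17$.
\end{proof}

Theorem~\ref{thm-classical}, Lemmas~\ref{lem-11011}, \ref{lem-8} and~\ref{lem-69}, and Proposition~\ref{prop-small} cover every $n\geq5$. By Proposition~\ref{prop-euler}, this proves Theorem~\ref{thm-or}.

\section{Nonorientable constructions}\label{sec-non}

Let $m\geq3$, and let $A=\{a_i\}$ and $B=\{b_i\}$ be indexed by $\Z_m$. The \emph{block} on $(A,B)$ consists of the triangles
$$a_ia_jb_{i+j}\quad\text{and}\quad a_ia_jb_{i+j+1}\qquad(i\neq j).$$
For odd $m$, it is a Hamilton cycle embedding of $K_{m+1}$ in another guise; compare \cite{ESnon}.

\begin{lemma}\label{lem-block}
The block is a nonorientable bordered surface triangulated by $K_m+\overline{K_m}$, with boundary edges $a_ib_{2i}$ and $a_ib_{2i+1}$. Its boundary is one $2m$-cycle if $m$ is odd, and $m/2$ disjoint $4$-cycles if $m$ is even. The switch along $b_0,a_{-1},a_1,b_1$ leaves a bordered surface with the same boundary.
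\end{lemma}
\begin{proof}
The link of $a_i$ is the path
$$b_{2i+1},\ a_{i+1},\ b_{2i+2},\ a_{i+2},\ \dots,\ a_{i-1},\ b_{2i}.$$
The link of $b_k$ joins $a_i$ to $a_{k-i}$ and to $a_{k-1-i}$, with loops omitted. These two reflections of $\Z_m$ compose to a translation by $1$. So this link is a path through all of $A$, whose ends are the two $a_i$ with $2i\in\{k-1,k\}$. The description of the boundary follows.

Suppose the block were oriented. Then the link of $a_i$ would be a directed path. So the triangles $a_ia_jb_{i+j}$ would direct the edges $a_ia_j$ either all toward $a_i$ or all away from $a_i$. But a tournament on $m\geq3$ vertices cannot consist of sources and sinks.

The faces $a_0b_0a_{-1}$, $b_0a_{-1}a_1$, $a_{-1}a_1b_1$ and $a_1b_1a_0$ allow the switch with $p=q=a_0$. It changes the link $b_1,a_1,\dots,a_{-1},b_0$ of $a_0$ into $b_0,a_1,\dots,a_{-1},b_1$. This is a path with the same ends, and the other links keep their ends too.
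\end{proof}

\begin{construction}\label{con-three}
Place blocks on $(X,Y)$, $(Y,Z)$ and $(Z,X)$, with the vertices of each named in any way, and switch the first block. Suppose the boundary edges are partitioned into cycles that run through the levels in the order $X,Y,Z,X,\dots$, and that $k$ of these cycles are Hamiltonian and the rest are triangles. Cone the Hamiltonian cycles and fill in the triangles.
\end{construction}

In the union of the blocks, each link consists of two disjoint paths. The new faces join the two ends of one path to the two ends of the other, so each link becomes a cycle. The surface is nonorientable because it contains the second block. We obtain a triangular embedding on $3m+k$ vertices. The only missing edges are those of the switched $P_3$ and those between the $k$ new vertices.

\begin{lemma}\label{lem-odd}
Theorem~\ref{thm-non} holds for $n\equiv3,4,5\pmod 6$, $n\geq9$.
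\end{lemma}
\begin{proof}
Write $n=3m+k$ with $m\geq 3$ odd and $k\in\{0,1,2\}$. Let $\beta-\alpha$ be a unit of $\Z_m$. Rename $a_i$ as $a_{2(\beta-\alpha)i}$ and $b_i$ as $b_{(\beta-\alpha)i+\alpha}$. The block then has the triangles
$$a_ia_jb_{(i+j)/2+\alpha}\quad\text{and}\quad a_ia_jb_{(i+j)/2+\beta},$$
and its boundary edges are $a_ib_{i+\alpha}$ and $a_ib_{i+\beta}$. Use $(\alpha,\beta)=(0,1)$ on $(X,Y)$ and $(Y,Z)$. On $(Z,X)$ use
$$(\alpha,\beta)=(0,-2),\quad(0,-1),\quad(-2,-1)\qquad\text{for } k=0,1,2,\text{ respectively.}$$
One circuit of the levels along $\alpha$-edges shifts the index by $0$, $0$ or $-2$, respectively. Along $\beta$-edges it shifts the index by $0$, $1$ or $1$. A zero shift gives triangles and a unit shift gives a Hamiltonian cycle, so Construction~\ref{con-three} applies. The switched path is $y_0,x_{-2},x_2,y_1$, and for $k\leq1$ Proposition~\ref{prop-euler} finishes the proof.

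For $k=2$, the two new vertices have the links
$$u:\ \dots,x_i,y_i,z_i,x_{i-2},\dots\qquad\qquad v:\ \dots,x_i,y_{i+1},z_{i+2},x_{i+1},\dots,$$
and $z_0z_2x_0$ is a face of the third block. So we may perform, in order, the flips
$$uz_0\to y_0x_{-2},\qquad z_2x_0\to uz_0,\qquad vy_1\to x_0z_2.$$
The missing edges now form the path $x_{-2},x_2,y_1,v,u$, and Proposition~\ref{prop-euler} applies.
\end{proof}

\begin{lemma}\label{lem-even}
Theorem~\ref{thm-non} holds for $n\equiv0\pmod 6$, $n\geq12$, and for $n\equiv7\pmod{12}$, $n\geq19$.
\end{lemma}
\begin{proof}
Let $m=2r\geq4$. The boundary of a block consists of disjoint $4$-cycles. So, given any fixed-point-free involution $\iota$ of $\Z_m$, we can name its vertices so that the boundary edges are $a_ib_i$ and $a_ib_{\iota(i)}$.

For $n=3m$, use $\iota(i)=i+r$ in all three blocks. The boundary edges form $r$ octahedra, and four alternate faces of an octahedron partition its edges. This gives Construction~\ref{con-three} with $k=0$.

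For $n=3m+1$ with $r$ odd, use the involutions $1-i$, $3-i$ and $i+r$ in the three blocks. The edges $a_ib_i$ form the triangles $x_iy_iz_i$. The involutions compose to the translation by $r+2$, which is a unit, so the other edges form a Hamiltonian cycle. This gives Construction~\ref{con-three} with $k=1$. In both cases we have triangulated $K_n-P_3$.
\end{proof}

\begin{lemma}\label{lem-18}
Theorem~\ref{thm-non} holds for $n\equiv1,8\pmod{12}$, $n\geq8$.
\end{lemma}
\begin{proof}
For these $n$, the required nonorientable genus is twice the orientable genus. So it suffices to apply Lemma~\ref{lem-twist} to a suitable embedding from Section~\ref{sec-or}. For $n=8$, use the quadrilateral $1\,b\,c\,5$ in Proposition~\ref{prop-small}.

Otherwise, Lemmas~\ref{lem-11011} and~\ref{lem-8} give a triangulation missing a path $p_0,\dots,p_t$, with $t=3$ or $4$. If $t=4$, put $v=p_4$. If $t=3$, choose $v$ off the path such that $p_0p_2v$ is not a face. Delete the edge $p_0v$. The missing edges still lie in a $5$-cycle, and a quadrilateral face appears. Its other two vertices differ from $p_1$ and $p_{t-1}$. Every edge of the path contains $p_1$ or $p_{t-1}$, so those two vertices are adjacent, and Lemma~\ref{lem-twist} applies.
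\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-non}]
Only $n=7$ and $n\equiv2\pmod{12}$ remain. For $n=7$, argue as in \cite{Sun}: in the standard triangulation of the projective plane by $K_6$, replace one edge by a vertex of degree $4$. The result is $K_7-(K_2\cup P_2)$.

For $n\equiv2\pmod{12}$ we use induction on $n$. Write $n=2m$, where $m\geq7$ is odd. Coning the boundary of a block gives a triangular embedding of $K_{m+1}+\overline{K_m}$, of Euler genus $(m-1)(m-2)/2$. With $f(n)=(n^2-7n+2)/6$, we have
$$f(2m)=f(m+1)+\frac{(m-1)(m-2)}{2}.$$
By induction, $K_{m+1}-C_5$ has nonorientable genus $\lceil f(m+1)\rceil$. Lemma~\ref{lem-double} now embeds $K_n-C_5$ in the nonorientable surface of Euler genus $\lceil f(n)\rceil$.
\end{proof}

\section{Conclusion}

Both genus formulas follow from the classical orientable triangulations, five schemes, one block and a few small embeddings. Sun's longer route has a benefit that ours lacks, since it also constructs minimum triangulations of the nonorientable surfaces.

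Sun asks for the genus of the join of a complete graph with each of the two $4$-critical graphs on seven vertices. Lemma~\ref{lem-double} carries any fixed set of missing edges from order $m+1$ to order $2m$, so it may be useful for that problem too.

\end{document}
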